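\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\p}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Nielsen zeta functions on homogeneous spaces]{On the algebraicity of the Nielsen zeta function for maps on homogeneous spaces}
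\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Nielsen zeta function $N_f(z)$ is known to be rational for self-maps of compact homogeneous spaces of solvable Lie groups. We consider arbitrary connected Lie groups. If a compact homogeneous space has virtually solvable fundamental group, we prove that a fixed power of $N_f(z)$ is rational for all self-maps $f$. This follows from a theorem on compact polyhedra with virtually polycyclic fundamental group, which need not be aspherical. The condition on the fundamental group cannot be dropped: on a compact homogeneous space of dimension $10$ we construct a map whose Nielsen zeta function has a natural boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a self-map of a compact connected polyhedron $X$. The Lefschetz number $L(f)$, the alternating sum of the traces of $f$ on rational homology, is the total index of the fixed points of $f$. Nielsen theory refines this count by grouping the fixed points into classes, each with its own index. The Nielsen number $N(f)$ is the number of classes with nonzero index. It is a lower bound for the number of fixed points of any map homotopic to $f$. We refer to \cite{Ji} for this theory.

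The Lefschetz numbers of the iterates of $f$ always have a rational zeta function. Much less can be said about Fel'shtyn's Nielsen zeta function \cite{Fe}
$$N_f(z)=\exp\left(\sum_{k=1}^\infty\frac{N(f^k)}{k}z^k\right).$$
It is rational on infra-nilmanifolds \cite{DD} and on infra-solvmanifolds of type (R) \cite{FL}. Dekimpe and Van den Bussche \cite{DV2} proved rationality on solvmanifolds of dimension at most $5$ and conjectured it on all solvmanifolds and infra-solvmanifolds. Tertooy \cite[Corollary~6.7]{Te} recently proved their conjecture.

A solvmanifold is a compact homogeneous space of a connected solvable Lie group. In this paper we allow any connected Lie group. The space is then usually not aspherical, and roots of rational functions appear already on the $2$-sphere. We show that nothing worse happens as long as the fundamental group is virtually solvable.

\begin{theorem}\label{homog}
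Let $M$ be a compact homogeneous space of a connected Lie group, and suppose that $\pi_1(M)$ is virtually solvable. There is an integer $m\geq1$, depending only on $M$, such that $N_f(z)^m$ is a rational function for every self-map $f$ of $M$.
\end{theorem}

We deduce this from a result in which homogeneity plays no role.

\begin{theorem}\label{poly}
Let $X$ be a compact connected polyhedron with virtually polycyclic fundamental group, whose universal cover $\tilde X$ has finite-dimensional rational homology. There is an integer $m\geq1$, depending only on $X$, such that every self-map $f$ of $X$ satisfies
$$N_f(z)=e^{P(z)}\,R(z)^{1/m}$$
for some $P\in z\Q[z]$ and some $R\in\Q(z)$ with $R(0)=1$. Moreover:
\begin{enumerate}
\item[(a)] if $\bigoplus_{i\geq2}\pi_i(X)\otimes\Q$ is finite-dimensional, one can take $P=0$;
\item[(b)] if $\pi_1(X)$ is torsion free and all lifts of all iterates of $f$ to $\tilde X$ have nonzero Lefschetz number, then $N_f(z)$ is rational.
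\end{enumerate}
\end{theorem}

In particular, the numbers $N(f^k)$ satisfy a linear recurrence. Theorem~\ref{poly} applies, for instance, to all compact polyhedra that are nilpotent or have finite fundamental group, and to all closed manifolds of nonnegative Ricci curvature. For contractible $\tilde X$, part (b) is Tertooy's theorem on infra-solvmanifolds, which we thus recover. Examples~\ref{ex1}--\ref{ex3} show that neither the root, nor the exponential factor, nor the hypothesis on $\tilde X$ can be omitted.

The closest earlier result outside the aspherical case is due to Fel'shtyn and Hill \cite[Theorem~20]{FH}. They treat finite fundamental groups acting trivially on $H_*(\tilde X;\Q)$, under conditions on the zeros of $L(f^k)$. The factor $e^{P(z)}$ appears there, and they suggest that formulas of this shape may be a general pattern. One might hope for this at least on all compact homogeneous spaces. Our last theorem shows that it fails.

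\begin{theorem}\label{counter}
There exist a compact homogeneous space $M$ of dimension $10$, a self-map $f$ of $M$ and integers $B\geq1$, $q\geq 2$ such that $N(f^k)=0$ for even $k$ and
\begin{equation}\label{formula}
N(f^k)=B\,(q^{2k}-1)\sum_{d\mid q^k-1}\frac{2^{\omega(d)}}{d}\qquad\text{for odd }k,
\end{equation}
where $\omega(d)$ is the number of distinct prime divisors of $d$. The circle $|z|=q^{-2}$ is a natural boundary for $N_f(z)$. In particular, $N_f(z)$ is not algebraic.
\end{theorem}

The proof of Theorem~\ref{poly} uses several earlier ideas. The constancy of determinants on cosets of a suitable subgroup goes back to Keppelmann and McCord \cite{KM}, and averaging over finite covers to \cite{KLL,DV1}. The sign character in the proof of (b) is modelled on \cite{DD}. Torsion is handled by summing over centralisers, as in \cite{Te}. The new difficulty is that the fundamental group no longer determines which classes are essential. We show that, from some iterate on, this is decided in a finite group, by a condition that is invariant under a Galois action.

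Section~\ref{prelim} collects the background. In Section~\ref{eigen} we describe the eigenvalues of lifts, and in Section~\ref{essential} we determine the essential classes. Theorems~\ref{homog} and~\ref{poly} are proved in Section~\ref{count}, and Theorem~\ref{counter} in Section~\ref{ten}.

\section{Lifts, polycyclic groups and homogeneous spaces}\label{prelim}

\subsection{The monoid of lifts}

Let $\p$ be an endomorphism of a group $\pi$. We write $S=S(\pi,\p)$ for the monoid of symbols $\alpha t^k$, with $\alpha\in\pi$ and $k\geq0$, multiplied by
$$\alpha t^k\cdot\beta t^l=\alpha\p^k(\beta)\,t^{k+l}.$$
We call $k$ the \emph{level} of $s=\alpha t^k$, and denote the set of elements of level $k$ by $S_k$. The endomorphism $\p_s(\gamma)=\alpha\p^k(\gamma)\alpha^{-1}$ satisfies $s\gamma=\p_s(\gamma)s$. The group $\pi=S_0$ acts on $S_k$ by conjugation, and the stabiliser $\Stab(s)$ is the fixed subgroup of $\p_s$. An \emph{$S$-module} is a finite-dimensional rational vector space with a linear action of $S$.

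Suppose that $\pi$ is the group of covering transformations of $\tilde X\to X$, that $\tilde f$ is a lift of $f$, and that $\tilde f\gamma=\p(\gamma)\tilde f$. Then $\alpha t^k\mapsto\alpha\tilde f^k$ identifies $S_k$ with the set of lifts of $f^k$. The conjugacy classes in $S_k$ correspond to the (possibly empty) fixed point classes of $f^k$. We write $\ind(s)$ for the index of the class of $s$, and call $s$ \emph{essential} if $\ind(s)\neq0$. The spaces $H_j(\tilde X;\Q)$ and $\pi_j(\tilde X)\otimes\Q$ are $S$-modules whenever they have finite dimension. Under the hypothesis of Theorem~\ref{poly} we can therefore define
$$L(s)=\sum_j(-1)^j\Tr\bigl(s\mid H_j(\tilde X;\Q)\bigr).$$

\subsection{Virtually polycyclic groups}\label{vp}

Let $\pi$ be virtually polycyclic. We fix a series of $\p$-invariant normal subgroups
$$\pi\supseteq K_1\supseteq K_2\supseteq\dots\supseteq K_{c+1}=1$$
with $\pi/K_1$ finite and all $K_i/K_{i+1}$ free abelian. There is such a series that works for all $\p$. Indeed, take for $K_1$ a fully invariant poly-$\Z$ subgroup of finite index, and for $K_i/K_{i+1}$ the largest torsion free abelian quotient of $K_i$.

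Letting $s$ act through $\p_s$ makes $V_i=(K_i/K_{i+1})\otimes\Q$ an $S$-module. Put
$$\delta_i(s)=\det(I-s\mid V_i),\qquad \delta(s)=\delta_1(s)\cdots\delta_c(s).$$

\begin{definition}
An element $s$ of positive level is \emph{regular} if $\delta(s)\neq0$.
\end{definition}

If $s$ is regular, then $\Stab(s)\cap K_1=1$, so $\Stab(s)$ is finite.

We call a subgroup $K\subseteq K_1$ \emph{good} if it is $\p$-invariant, normal in $\pi$ and of finite index. Every subgroup of finite index contains a good one, namely the subgroup generated by all $e$-th powers for a suitable $e$. If $K$ is good, replacing each $K_i$ by $K\cap K_i$ does not change the modules $V_i$.

We use two standard facts about virtually polycyclic groups. They have finitely many conjugacy classes of torsion elements \cite[Chapter~8, Theorem~5]{Se}. Their double cosets are closed in the profinite topology \cite{LW}. The second fact has the following known consequence.

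\begin{lemma}\label{separate}
If $s,s'\in S_k$ are not conjugate, there is a good subgroup $K$ such that $Ks$ contains no conjugate of $s'$.
\end{lemma}
\begin{proof}
Write $s'=\beta t^k$. In $\pi\times\pi$ consider the double coset
$$\{(\gamma,\gamma)\mid\gamma\in\pi\}\cdot(\beta,1)\cdot\{(\p^k(\gamma),\gamma)\mid\gamma\in\pi\}.$$
It meets $\pi\times 1$ in $\{\gamma\beta\p^k(\gamma)^{-1}\mid\gamma\in\pi\}\times1$. So this subset of $\pi$ is closed in the profinite topology, which proves the lemma.
\end{proof}

\subsection{Homogeneous spaces}

\begin{lemma}\label{mostow}
A manifold $M$ as in Theorem~\ref{homog} satisfies the hypotheses of Theorem~\ref{poly}(a).
\end{lemma}
\begin{proof}
Write $M=G/H$ with $G$ simply connected. Every connected cover of $M$ is again a homogeneous space of $G$. Mostow \cite{Mo} proved that the fundamental group of a homogeneous space of a connected Lie group is finitely generated if it is solvable. Hence all solvable subgroups of $\pi_1(M)$ are finitely generated, and $\pi_1(M)$ is virtually polycyclic.

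The homotopy groups of a connected Lie group are finitely generated, and almost all of them are finite. By the exact sequence of $H\to G\to M$, the same holds for the groups $\pi_i(M)$ with $i\geq2$. By Serre's theorem, the finite-dimensional manifold $\tilde M$ then has finitely generated homology.
\end{proof}

The next criterion is due to Halperin \cite{Ha}. We include the short proof.

\begin{lemma}\label{halperin}
Let $Y$ be simply connected, with $H_*(Y;\Q)$ and $\pi_*(Y)\otimes\Q$ finite-dimensional. A self-map $g$ of $Y$ has $L(g)\neq0$ if and only if the eigenvalue $1$ of $g$ has the same algebraic multiplicity on $\pi_{\mathrm{odd}}(Y)\otimes\Q$ as on $\pi_{\mathrm{even}}(Y)\otimes\Q$.
\end{lemma}
\begin{proof}
Let $(\bigwedge U,d)$ be the minimal model of $Y$. Define the weight of a monomial as its degree plus the number of its odd generators. Neither $d$ nor a Sullivan representative of $g$ decreases weights. Let $d_0$ and $g_0$ be their weight-preserving parts. Then $(\bigwedge U,d_0)$ is the associated pure algebra, whose cohomology is finite-dimensional \cite[Proposition~32.4]{FHT}. By the spectral sequence of the weight filtration, $L(g)$ is the Lefschetz number of $g_0$ on this cohomology.

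Let $p_w$ be the Lefschetz number of $g_0$ on the finite-dimensional subcomplex of weight $w$. Then $p(x)=\sum_w p_wx^w$ is a polynomial and $p(1)=L(g)$. Computing traces on cochains, filtered by word length, gives
$$p(x)=\prod_i(1-\alpha_ix^{a_i+1})\Big/\prod_j(1-\beta_jx^{b_j}).$$
Here the $\alpha_i$ and $\beta_j$ are the eigenvalues of $g$ on the odd and even rational homotopy groups, and $a_i$ and $b_j$ are their degrees. Now compare the orders of vanishing at $x=1$.
\end{proof}

\section{Eigenvalues of lifts}\label{eigen}

In this section $\pi$ is virtually polycyclic and $S=S(\pi,\p)$. We show that the eigenvalues of a regular element depend only on its level and on its image in a finite group.

For a finite group $\Lambda$, we call an integer $u\geq 1$ \emph{admissible} if it is coprime to $|\Lambda|$. A subset of $\Lambda$ is \emph{stable} if it is closed under conjugation and under $x\mapsto x^u$ for all admissible $u$.

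\begin{prop}\label{structure}
Let $V$ be an $S$-module having $V_1,\dots,V_c$ as subquotients. There exist a finite group $\Lambda$, a surjective homomorphism $S\to\Lambda:s\mapsto\bar s$, a stable subset $\Lambda^0\subseteq\Lambda$ and a finite set $\cM\subseteq\C^*$ with the following properties.
\begin{enumerate}
\item[(i)] The image $\Phi$ of $\pi$ is normal in $\Lambda$.
\item[(ii)] If $s$ is regular, then $\bar s\in\Lambda^0$.
\item[(iii)] For every subquotient $U$ of $V$ and every $x\in\Lambda^0$ there is a multiset $\Eig_U(x)$ of pairs $(\mu,\zeta)$, with $\mu\in\cM$ and $\zeta^{|\Lambda|}=1$, such that the nonzero eigenvalues on $U$ of any $s$ of level $k\geq1$ with $\bar s=x$ are the numbers
$$\mu^k\zeta,\qquad(\mu,\zeta)\in\Eig_U(x).$$
This multiset depends only on the conjugacy class of $x$. For admissible $u$, one obtains $\Eig_U(x^u)$ from it by replacing each $\zeta$ by $\zeta^u$.
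\item[(iv)] No quotient of two distinct elements of $\cM$ is a root of unity. If $\mu\in\cM$ and $\mu/|\mu|$ is a root of unity, then $\mu>0$.
\item[(v)] The order of $\Lambda$ is bounded in terms of the $\pi$-module $V$ alone.
\end{enumerate}
\end{prop}

\begin{proof}
We say that a number is \emph{bounded} if it is bounded in the sense of (v).

\medskip\noindent\textit{Step 1: a torus.}
In any representation of $S$, the kernel of $t$ is invariant under $S$, because $t\gamma=\p(\gamma)t$. So on each composition factor of $V\otimes\C$, the element $t$ is either zero or invertible. Let $W=\bigoplus_jW_j$ be the direct sum of the factors of the second kind, and let $\rho:S\to\GL(W)$ be the action. The other factors contribute only zero eigenvalues at positive levels.

Let $\cH$ be the Zariski closure of $\rho(\pi)$. Conjugation by $\rho(t)$ maps $\cH$ into itself. It maps $\cH$ onto itself, since it preserves the dimension and the number of components. The identity component $T$ of $\cH$ is solvable. The vectors of $W_j$ fixed by the unipotent radical of $T$ form a nonzero $S$-invariant subspace, hence all of $W_j$. Thus this radical is trivial and $T$ is a torus.

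Put $\Phi=\cH/T$. The order of $\Phi$ is bounded, as $\cH$ is a quotient of the Zariski closure of the image of $\pi$ in $\GL(V\otimes\C)$. The map $\pi\to\Phi$ is onto. Its kernel $K_0$ is $\p$-invariant, and $\rho(K_0)$ is Zariski dense in $T$.

Form the semidirect product $\cG=\cH\rtimes\langle t\rangle$, with $\langle t\rangle$ infinite cyclic. It acts on each $W_j$, and there is a natural homomorphism $S\to\cG$. We call the exponent of $t$ the level of an element of $\cG$. Since $\cG$ permutes the weights of $T$ on $W$, it acts on $T$ through a finite group.

\medskip\noindent\textit{Step 2: a regular element $s$ has finite centraliser in $T$.}
Otherwise $s$ fixes a nontrivial character $\chi$ of $T$. The finitely generated abelian group $\chi(\rho(K_0))$ is infinite, so it maps onto $\Z$. This gives a nonzero homomorphism $h:K_0\to\Z$ with $h\circ\p_s=h$. Take the largest $i$ such that $h$ is nonzero on $K_0\cap K_i$. Then $h$ induces a nonzero $s$-invariant linear form on $V_i$. Hence $\delta_i(s)=0$, a contradiction.

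\medskip\noindent\textit{Step 3: a central element.}
There is a bounded $a\geq1$ such that $t^a$ acts trivially on $T$ and on $\Phi$. Then $T\langle t^a\rangle$ is an abelian normal subgroup of index $a|\Phi|$ in $\cG$. Let $g$ run through representatives of its cosets, which we choose in the image of $S$, and put
$$\xi_0=\prod_g g\,t^ag^{-1}.$$
This element is central in $\cG$. It lies in $Tt^{n_0}$, where $n_0=a^2|\Phi|$.

Let $g\in\cG$ have level $k$ and finite centraliser $T^g$ in $T$. The group $\cG/T\langle\xi_0\rangle$ has order $n_0|\Phi|$. So the element $g^{n_0|\Phi|}\xi_0^{-k|\Phi|}$, which has level $0$, lies in $T$. It commutes with $g$, so it lies in $T^g$. The order of $T^g$ is the absolute value of the determinant of $I-g$ on the character lattice of $T$. This is at most $2^{\dim T}$, since $g$ acts with finite order. Hence, if $b$ is any multiple of $|\Phi|\cdot(2^{\dim T})!$, then $\xi=\xi_0^b$ has level $n=n_0b$ and
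\begin{equation}\label{power}
g^n=\xi^k\qquad\text{for all $g\in\cG$ of level $k$ with $T^g$ finite.}
\end{equation}

The word defining $\xi_0$ can be evaluated on the rational vector space $V/\ker t^{\dim V}$, on which $S$ acts invertibly. The composition factors of its complexification are the $W_j$. So the eigenvalues $\lambda,\lambda',\dots$ of $\xi_0$ on $W$ are algebraic numbers of bounded degree, and the roots of unity among the numbers $\lambda/\lambda'$ and $\lambda/|\lambda|$ have bounded order. We choose a bounded $b$ as above which is also divisible by these orders.

By Schur's lemma, $\xi$ acts on $W_j$ as a scalar $\lambda_j$. By the choice of $b$, the set of the $\lambda_j$ has the two properties listed in (iv). For each number in this set choose one $n$-th root, positive if the number is positive. Let $\mu_j$ be the chosen root of $\lambda_j$. Then the set $\cM$ of all $\mu_j$ satisfies (iv).

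\medskip\noindent\textit{Step 4: the finite group.}
Put $\Lambda=\cG/T\langle\xi\rangle$. This group has bounded order $n|\Phi|$, and (i) holds. It acts on $T$. Let $\Lambda^0$ be the set of elements with finitely many fixed points on $T$. This set is stable, and (ii) holds by Step~2.

Let $g\in\cG$ lie over $x\in\Lambda^0$. The endomorphism $\tau\mapsto\tau g\tau^{-1}g^{-1}$ of $T$ has finite kernel, so it is onto. Therefore
\begin{equation}\label{conj}
\text{all elements of $Tg$ are conjugate to $g$.}
\end{equation}
Define a representation $\rho_j$ of $\cG$ on $W_j$ by letting an element of level $k$ act as $\mu_j^{-k}$ times its original action. Then $\rho_j(\xi)=I$. By \eqref{conj}, the eigenvalues $\zeta$ of $\rho_j(g)$ depend only on $x$, and by \eqref{power} they satisfy $\zeta^n=1$. Let $\Eig_U(x)$ consist of the pairs $(\mu_j,\zeta)$, where $W_j$ runs through the composition factors of $U\otimes\C$ on which $t$ is invertible. Then (iii) holds.
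\end{proof}

We keep the notation $K_0$ for the kernel of $\pi\to\Phi$, and write $\Lambda_k=\Phi\bar t^{\,k}$ for the image of $S_k$. Two consequences of the proposition will be used repeatedly. First, by (ii) and (iii),
\begin{equation}\label{constant}
\begin{gathered}
\text{if $s$ is regular, all elements of $K_0s$ have the same}\\
\text{eigenvalues on every subquotient of $V$.}
\end{gathered}
\end{equation}
In particular, either all elements of a coset $K_0s$ are regular or none is. Second, by (iv), for $k\geq1$, $\mu\in\cM$ and a root of unity $\zeta$,
\begin{equation}\label{positive}
\mu^k\zeta>0\quad\Longleftrightarrow\quad\mu>0\text{ and }\zeta=1.
\end{equation}

\section{Essential fixed point classes}\label{essential}

Let $X$ and $f$ be as in Theorem~\ref{poly}. This section is devoted to the following homological version of the product formula for indices in fibre spaces.

\begin{prop}\label{criterion}
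A lift $s$ of an iterate of $f$ is essential if and only if $\delta(s)\neq0$ and $L(s)\neq0$.
\end{prop}

We start with the twisted Lefschetz formula for a torus, in algebraic form.

\begin{lemma}\label{torus}
Let $\theta$ be an endomorphism of a free abelian group $A$ of finite rank, and put $\delta=\det(I-\theta)$. Let $U$ be a finite-dimensional $\Q[A]$-module and $F:U\to U$ a linear map with $F(av)=\theta(a)F(v)$. The Lefschetz number of the induced map on $H_*(A;U)$ is $0$ if $\delta=0$. Otherwise it equals
$$\sgn(\delta)\sum_a\Tr(aF),$$
where $a$ runs through representatives for the cokernel of $I-\theta$.
\end{lemma}
\begin{proof}
Over $\C$, decompose $U$ into generalised eigenspaces $U_\chi$ for the characters $\chi$ of $A$. The block of $F$ from $U_\chi$ to $U_{\chi'}$ vanishes unless $\chi=\chi'\circ\theta$. Write $F_\chi$ for the diagonal blocks.

The subspace $U'=\bigoplus_{\chi\neq1}U_\chi$ is $F$-invariant, and $H_*(A;U')=0$. The powers of the augmentation ideal give $U/U'\cong U_1$ a finite $F_1$-invariant filtration with trivial $A$-action on the factors. As $H_j(A;\C)=\bigwedge^j(A\otimes\C)$, the Lefschetz number is $\delta\Tr(F_1)$.

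If $\chi\circ\theta=\chi$, the powers of the kernel of $\chi:\C[A]\to\C$ show in the same way that $\Tr(aF_\chi)=\chi(a)\Tr(F_\chi)$. For $\delta\neq0$ these $\chi$ are the characters of the cokernel, a group of order $|\delta|$. By orthogonality, $\sum_a\Tr(aF)=|\delta|\Tr(F_1)$.
\end{proof}

Apply Proposition~\ref{structure} to $V=\bigoplus_iV_i\oplus H_*(\tilde X;\Q)$.

\begin{lemma}\label{cover}
Let $K\subseteq K_0$ be a good subgroup and let $s$ have positive level. The map induced by $s$ on $\tilde X/K$ has Lefschetz number $\delta(s)L(s)$.
\end{lemma}
\begin{proof}
We may assume that $K_1=K$. The covering $\tilde X/K_{i+1}\to\tilde X/K_i$ has a natural spectral sequence
$$H_j\bigl(K_i/K_{i+1};H_l(\tilde X/K_{i+1};\Q)\bigr)\Longrightarrow H_{j+l}(\tilde X/K_i;\Q).$$
By downward induction, each $\tilde X/K_i$ has finite-dimensional rational homology. Let $L_i(s)$ be the Lefschetz number of $s$ on this space, so $L_{c+1}=L$. By Lemma~\ref{torus}, $L_i(s)=0$ if $\delta_i(s)=0$, and otherwise
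$$L_i(s)=\sgn\delta_i(s)\sum_aL_{i+1}(as),$$
where $a$ runs through $|\delta_i(s)|$ elements of $K_i$.

Iterating, we write $L_1(s)$ as a sum of terms
$$\sgn\delta_1(s_1)\cdots\sgn\delta_c(s_c)\,L(s_{c+1}),$$
where $s_1=s$, $s_{i+1}\in K_is_i$ and $\delta_i(s_i)\neq0$. Since $K_i$ acts trivially on $V_i$, we have $\delta_i(s_i)=\delta_i(s_{c+1})$. So in every term, $s_{c+1}$ is a regular element of $Ks$. If $s$ is not regular, the sum is therefore empty by \eqref{constant}. If $s$ is regular, \eqref{constant} shows that there are $|\delta(s)|$ terms, all equal to $\sgn\delta(s)\cdot L(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $s$ have level $k$. There are finitely many essential classes in $S_k$. By Lemma~\ref{separate}, we can choose a good $K\subseteq K_0$ such that every essential element of $Ks$ is conjugate to $s$.

The fixed point classes of the map induced by $s$ on the finite cover $\tilde X/K$ correspond to the $K$-conjugacy classes in $Ks$. The class of $s'\in Ks$ has index
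$$[\Stab(s'):\Stab(s')\cap K]\cdot\ind(s').$$
To see this, deform $f^k$ to a map with finitely many fixed points. Each point of the class of $s'$ in $X$ then has exactly $[\Stab(s'):\Stab(s')\cap K]$ preimages in the class of $s'$ in $\tilde X/K$, all of the same local index (compare \cite{KLL}).

By the Lefschetz--Hopf theorem and Lemma~\ref{cover}, the sum of these indices is $\delta(s)L(s)$. By the choice of $K$, this sum is a positive multiple of $\ind(s)$.
\end{proof}

\section{Nielsen zeta functions and roots of rational functions}\label{count}

\subsection{Weighted counts}

\begin{definition}
Let $D\geq1$ be an integer. A sequence $(a_k)_{k\geq1}$ of rational numbers is \emph{$D$-exponential} if $Da_k=\sum_je_j\nu_j^k$ for finitely many $e_j\in\Z$ and $\nu_j\in\C^*$.
\end{definition}

For such a sequence,
\begin{equation}\label{root}
\exp\Bigl(\sum_{k\geq1}\frac{a_k}{k}z^k\Bigr)^D=\prod_j(1-\nu_jz)^{-e_j}.
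\end{equation}
This function lies in $\Q(z)$, since it is rational and has rational Taylor coefficients.

We return to the algebraic setting of Proposition~\ref{structure}. For a conjugation invariant set $Y\subseteq S$ of regular elements, put
$$w_k(Y)=\sum_{[s]\subseteq Y\cap S_k}\frac1{|\Stab(s)|},$$
where the sum runs over conjugacy classes.

\begin{lemma}\label{mass}
Let $\Omega\subseteq\Lambda^0$ be stable, and let $Y$ be the set of all $s$ of positive level with $\bar s\in\Omega$. Suppose that all elements of $Y$ are regular. Then
\begin{equation}\label{average}
w_k(Y)=\frac1{|\Phi|}\sum_{K_0s\subseteq Y\cap S_k}|\delta(s)|,
\end{equation}
and the sequence $(w_k(Y))$ is $|\Lambda|^2$-exponential.
\end{lemma}
\begin{proof}
We may assume that $K=K_1$ is contained in $K_0$. Let $s\in Y$ and $s'\in Ks$. Conjugation by $K_i$ permutes the cosets of $K_{i+1}$ in $K_is'$. If we identify these cosets with the elements of $K_i/K_{i+1}$, then $\gamma$ acts as translation by $(I-s')\gamma$. So there are $|\delta_i(s')|=|\delta_i(s)|$ orbits, and every coset has stabiliser $K_{i+1}$. By downward induction on $i$, the coset $Ks$ consists of $|\delta(s)|$ classes under $K$. On the other hand, the $\pi$-class of $s$ splits into $[\pi:K]/|\Stab(s)|$ classes under $K$. This proves \eqref{average}.

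The cosets in \eqref{average} correspond to the elements $x\in\Omega\cap\Lambda_k$. Put $U=\bigoplus_iV_i$ and $\Eig(x)=\biguplus_i\Eig_{V_i}(x)$. The sign of $\delta(s)$ is determined by the parity of the number of real eigenvalues larger than $1$ of $s$ on $U$. By \eqref{positive}, this is the number of pairs $(\mu,1)\in\Eig(x)$ with $\mu>1$. So the sign is a function $\eta(x)$ of $x=\bar s$, and $\eta(x^u)=\eta(x)$ for admissible $u$. Expanding the product, we get
$$|\delta(s)|=\eta(x)\prod_{(\mu,\zeta)\in\Eig(x)}(1-\mu^k\zeta)=\sum_\nu c_\nu(x)\,\nu^k.$$
Here $\nu$ runs through a fixed finite set of products of elements of $\cM$. The coefficients $c_\nu(x)$ are algebraic integers in the $|\Lambda|$-th cyclotomic field. By Proposition~\ref{structure}(iii) they satisfy $c_\nu(x^u)=\sigma_u(c_\nu(x))$, where $\sigma_u$ is the automorphism raising $|\Lambda|$-th roots of unity to the power $u$.

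The sum
$$b_\nu(k)=\sum_{x\in\Omega\cap\Lambda_k}c_\nu(x)$$
depends only on $k$ modulo $|\Lambda|$. Since $\Omega$ is stable, $x\mapsto x^u$ is a bijection from $\Omega\cap\Lambda_k$ to $\Omega\cap\Lambda_{uk}$. Hence $b_\nu(uk)=\sigma_u(b_\nu(k))$. For every $|\Lambda|$-th root of unity $\zeta$, the algebraic integer
$$e_{\nu,\zeta}=\sum_{k\bmod|\Lambda|}b_\nu(k)\,\zeta^{-k}$$
is therefore fixed by all $\sigma_u$. So it lies in $\Z$. Fourier inversion now gives
$$|\Lambda|\,|\Phi|\,w_k(Y)=\sum_{\nu,\zeta}e_{\nu,\zeta}\,(\nu\zeta)^k.$$
As $|\Phi|$ divides $|\Lambda|$, the lemma follows.
\end{proof}

\subsection{Proof of the main results}

We use the Skolem--Mahler--Lech theorem in the following form \cite[Chapter~2]{EPSW}. Suppose that no quotient of two of the nonzero complex numbers $\mu_1,\dots,\mu_r$ with different indices is a root of unity. If the $c_j\in\C$ are not all zero, then $\sum_jc_j\mu_j^l$ vanishes for only finitely many $l\geq1$.

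\begin{proof}[Proof of Theorem~\ref{poly}]
Put $\pi=\pi_1(X)$ and fix a series $(K_i)$ of fully invariant subgroups. Let $V$ be the direct sum of the $V_i$ and of $H_*(\tilde X;\Q)$. In case (a), add the summand $\pi_*(\tilde X)\otimes\Q$. As a $\pi$-module, $V$ does not depend on $f$.

\medskip\noindent\textit{Step 1: reduction to centralisers.}
By Proposition~\ref{criterion}, an essential $s$ has finite stabiliser. Let $\pi$ act by conjugation on the pairs $(s,g)$ with $s\in S_k$ essential and $g\in\Stab(s)$. Count each orbit with the inverse of the order of its stabiliser. By the class equation of $\Stab(s)$, the orbits lying over the class of $s$ contribute $1$ in total. Sorting the orbits by $g$ instead, we obtain
\begin{equation}\label{torsion}
N(f^k)=\sum_g\ \sum_{[s]}\frac1{|\Stab(s)\cap C_g|}.
\end{equation}
Here $g$ runs through representatives of the finitely many conjugacy classes of torsion elements, and $C_g$ is the centraliser of $g$ in $\pi$. The inner sum runs over the $C_g$-classes of essential elements of $S_k$ that commute with $g$.

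Fix $g$. Some element of $S_k$ commutes with $g$ if and only if $\p^k(g)$ is conjugate to $g$. If this never happens for $k\geq1$, then $g$ does not contribute. Otherwise these $k$ are the multiples of an integer $e$, which is at most the number of conjugacy classes of torsion elements.

Choose $t_g\in S_e$ commuting with $g$. The elements of $S_{el}$ commuting with $g$ form the set $C_gt_g^l$. So the elements of $S$ commuting with $g$ form the monoid
$$S'=S(C_g,\p_{t_g}|_{C_g}),$$
in which $C_gt_g^l$ has level $l$. We give $C_g$ the series $(C_g\cap K_i)$. Its modules are $S'$-submodules of the $V_i$, so an element of $S'$ that is regular in $S$ is also regular in $S'$. Let $Y_g$ be the set of essential elements of $S'$. The inner sum in \eqref{torsion} is $w_{k/e}(Y_g)$, computed in $S'$, if $e\mid k$, and it is $0$ otherwise.

\medskip\noindent\textit{Step 2: the essential elements of $S'$.}
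Apply Proposition~\ref{structure} to $S'$ and $V$. If $s\in S'$ is essential, then $\bar s\in\Lambda^0$. Now let $s\in S'$ be any element of level $l\geq1$ with $x=\bar s\in\Lambda^0$. By \eqref{positive}, $s$ is regular in $S$ if and only if
\begin{equation}\label{cond1}
(1,1)\notin\Eig_{V_i}(x)\quad\text{for all }i.
\end{equation}
Moreover,
$$L(s)=\sum_{\mu\in\cM}L_\mu(x)\,\mu^l,\qquad\text{where}\quad L_\mu(x)=\sum_j(-1)^j\sum_{\zeta:\ (\mu,\zeta)\in\Eig_{H_j(\tilde X;\Q)}(x)}\zeta .$$
Let $\Omega$ be the set of $x\in\Lambda^0$ that satisfy \eqref{cond1} and have $L_\mu(x)\neq0$ for some $\mu$. This set is stable, because $L_\mu(x^u)=\sigma_u(L_\mu(x))$. By Proposition~\ref{criterion}, Proposition~\ref{structure}(iv) and the Skolem--Mahler--Lech theorem, for all sufficiently large $l$ we have
\begin{equation}\label{decided}
s\text{ is essential}\quad\Longleftrightarrow\quad\bar s\in\Omega\qquad(s\in S'\text{ of level }l).
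\end{equation}

In case (a) we use a different set $\Omega$. It consists of the $x\in\Lambda^0$ that satisfy \eqref{cond1} and for which the pair $(1,1)$ occurs equally often for $\pi_{\mathrm{odd}}(\tilde X)\otimes\Q$ and for $\pi_{\mathrm{even}}(\tilde X)\otimes\Q$. This set is stable too. By Lemma~\ref{halperin} and \eqref{positive}, the equivalence \eqref{decided} now holds for every $l\geq1$.

\medskip\noindent\textit{Step 3: summation.}
By Lemma~\ref{mass}, $w_l(Y_g)$ agrees with a $|\Lambda|^2$-exponential sequence $(a_l)$ for all large $l$, and for all $l$ in case (a). The sequence equal to $a_{k/e}$ for $e\mid k$ and to $0$ otherwise is $e|\Lambda|^2$-exponential. Indeed, $\sum_{\kappa^e=\nu}\kappa^k$ equals $e\nu^{k/e}$ for $e\mid k$ and vanishes otherwise.

The numbers $e$ and $|\Lambda|$ are bounded independently of $f$, by Proposition~\ref{structure}(v). So \eqref{torsion} gives an integer $m$, depending only on $X$, and an $m$-exponential sequence $(a'_k)$ with $N(f^k)=a'_k$ for all large $k$. In case (a) this holds for all $k$. Put
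$$P(z)=\sum_k\bigl(N(f^k)-a_k'\bigr)\frac{z^k}{k}.$$
Then \eqref{root} yields the main assertion and part (a).

\medskip\noindent\textit{Step 4: part (b).}
Under the hypotheses of (b), the essential elements are exactly the regular ones, and their stabilisers are trivial. We may assume that a regular element $s_0$ exists, since otherwise $N_f(z)=1$. Apply Proposition~\ref{structure} to $S$ and $\bigoplus_iV_i$, and use the notation of its proof. By \eqref{average},
$$N(f^k)=\frac1{|\Phi|}\sum_{K_0s\subseteq S_k}|\delta(s)|.$$
Let $W^+$ be the sum of the $W_j$ with $|\mu_j|>1$, and let $p=\dim W^+$. Consider the character
$$\varepsilon(g)=\frac{\det(g\mid W^+)}{|\det(g\mid W^+)|}$$
of $\cG$. It is trivial on $T$, by \eqref{conj} applied to $s_0$. For regular $s$, the eigenvalues on $W^+$ are the eigenvalues of modulus larger than $1$ of a rational matrix. Counting the real ones gives $\sgn\delta(s)=(-1)^p\varepsilon(s)$. Hence the function
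$$F(g)=(-1)^p\varepsilon(g)\det(I-g\mid W)$$
satisfies $F(s)=|\delta(s)|$ for every $s$ of positive level.

The function $F$ is constant on each coset $Ts$. For regular $s$ this follows from \eqref{conj}. For other $s$, the determinant vanishes on the image of $K_0s$, which is Zariski dense in $Ts$.

Let $\cH_c$ be a maximal compact subgroup of the reductive group $\cH$. It meets every component and is Zariski dense. So $N(f^k)$ is the average of $F$ over $\cH_ct^k$. Averaging over $\cH_c$ projects $\varepsilon\otimes\bigwedge^jW$ onto its subspace $U_j$ of $\cH$-invariants, which is preserved by $t$. Therefore
$$N(f^k)=\sum_j(-1)^{p+j}\Tr(t^k\mid U_j).$$
This sequence is $1$-exponential, so $N_f(z)$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homog}]
Combine Lemma~\ref{mostow} with Theorem~\ref{poly}(a).
\end{proof}

We close this section with three examples on the sharpness of these results.

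\begin{example}\label{ex1}
On the homogeneous space $S^1\times S^2$, let $f$ be the product of a map of degree $2$ and the antipodal map. By Proposition~\ref{criterion}, $N(f^k)=2^k-1$ for even $k$ and $N(f^k)=0$ for odd $k$. So
$$N_f(z)=\sqrt{\frac{1-z^2}{1-4z^2}}.$$
\end{example}

\begin{example}\label{ex2}
On $S^2\vee S^2$, let $f$ be the wedge of maps of degrees $1$ and $-2$. Then $L(f^k)=2+(-2)^k$ vanishes only for $k=1$. So $N_f(z)=e^{-z}/(1-z)$.
\end{example}

\begin{example}\label{ex3}
Let $X=S^1\vee S^2\vee S^2\vee S^3$, with fundamental group $\langle y\rangle\cong\Z$. Let $f$ have degree $3$ on the circle, and let it multiply the homotopy classes of the three other spheres by
$$1+y+y^2,\qquad 2+3y+y^2,\qquad 1+y+6y^2,$$
respectively. The fixed point classes of $f^k$ are indexed by $\Z/(3^k-1)$. Their indices are the coefficients of the alternating trace on the cellular chains of $\tilde X$ \cite{Hu}. The circle and the first $2$-sphere cancel, and what remains is
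$$1+\prod_{i=0}^{k-1}\bigl(2+3y^{3^i}+y^{2\cdot3^i}\bigr)-\prod_{i=0}^{k-1}\bigl(1+y^{3^i}+6y^{2\cdot3^i}\bigr)\pmod{y^{3^k-1}-1}.$$
The class $0$ has index $1+2^k-6^k\neq0$. A nonzero class whose $k$ ternary digits are $a$ zeros, $b$ ones and $c$ twos has index $2^a3^b-6^c$. This vanishes exactly when $a=b=c$. Hence
$$\frac{zN_f'(z)}{N_f(z)}=\sum_{k\geq1}(3^k-1)z^k-\sum_{j\geq1}\frac{(3j)!}{(j!)^3}z^{3j}.$$
By Stirling's formula the last series grows logarithmically as $z\to1/3$, so it is not algebraic. Thus the hypothesis on $\tilde X$ in Theorem~\ref{poly} is needed even for $\pi_1(X)=\Z$.
\end{example}

\section{A homogeneous space of dimension 10}\label{ten}

In this section we prove Theorem~\ref{counter}. In the example, essential classes have infinite stabilisers, and counting them becomes an arithmetic problem.

\subsection{The space and the map}

The quadratic form $Q=x_1^2+x_2^2+x_3^2-7x_4^2$ is anisotropic over $\Q$. Let $G_0$ be the identity component of $\SO(Q,\R)$. It acts on the hyperbolic space $\HH^3=\{Q=-1,\ x_4>0\}$ with point stabiliser $\SO(3)$.

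Let $\Gamma$ be the group of integral matrices in $G_0$ that are congruent to $I$ modulo $3$ and have trivial spinor norm in $\Q^*/(\Q^*)^2$. It has finite index in the finitely generated group $\mathrm O(Q,\Z)$. So it is cocompact in $G_0$, as $Q$ is anisotropic \cite[Theorem~4.12]{PR}. It is torsion free by Minkowski's lemma, and it is normalised by $r_0=\mathrm{diag}(-1,1,1,1)$. Put
$$\pi=\Z^4\rtimes\Gamma,\qquad M=\pi\backslash(\R^4\rtimes G_0),\qquad E=\pi\backslash(\R^4\times\HH^3).$$
Then $M$ is a compact homogeneous space of dimension $10$.

The $\SO(3)$-bundle $M\to E$ is the pullback of the oriented frame bundle of $\Gamma\backslash\HH^3$. Closed orientable $3$-manifolds are parallelisable, so $M\to E$ has a section.

Let $q\geq2$ be an even integer, to be specified below. The map
$$\R^4\times\HH^3\to\R^4\times\HH^3:(w,x)\mapsto(q\,r_0w,\ r_0x)$$
induces a self-map $h$ of $E$. Let $f:M\to M$ be the composite of the projection, the map $h$ and the section. By the commutativity of the Nielsen number, $N(f^k)=N(h^k)$ for all $k$.

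\subsection{The Nielsen numbers}

The lifts of $h^k$ are the maps
$$s_{v,r}:(w,x)\mapsto(v+q^krw,\ rx),\qquad v\in\Z^4,\ r\in\Gamma r_0^k.$$
Suppose that $r$ fixes a point of $\HH^3$. Then $r$ has finite order, and the eigenvalues of $q^kr$ have modulus $q^k$. So the fixed set of $s_{v,r}$ is the product of a point and the fixed set of $r$. The corresponding fixed point class is a closed connected submanifold, and the derivative of $h^k$ does not have the eigenvalue $1$ on its normal bundle. Its index is therefore its Euler characteristic, up to sign.

If $k$ is even, then $r=I$. The class is a closed $3$-manifold and has index $0$. Hence $N(h^k)=0$.

Let $k$ be odd. Then $r^2\in\Gamma$ has finite order, so $r^2=I$. Since $r$ reverses the orientation, it is the reflection in a plane or in a point of $\HH^3$. A point reflection has trace $-2$, whereas $\Tr r\equiv\Tr r_0=2\pmod3$. So $r$ is the reflection in a plane. The class is a closed hyperbolic surface, and it is essential.

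The $\Gamma$-conjugacy classes of reflections in $\Gamma r_0$ correspond to the components of the fixed set of $r_0$ on $\Gamma\backslash\HH^3$. Their number $B$ is thus finite and positive, and it does not depend on $q$. Let $\Gamma_r$ be the centraliser of $r$ in $\Gamma$. Conjugating $s_{v,r}$ by $(u,\gamma)\in\Z^4\rtimes\Gamma_r$ replaces $v$ by $\gamma v+(I-q^kr)u$. Hence
\begin{equation}\label{orbits}
N(h^k)=\sum_{r}\#\bigl\{\Gamma_r\text{-orbits on }\Z^4/(I-q^kr)\Z^4\bigr\},
\end{equation}
where $r$ runs through representatives of the $B$ classes.

Fix $r$ and put $U_\pm=\{v\in\Z^4\mid rv=\pm v\}$. These lattices have ranks $3$ and $1$, and $2\Z^4\subseteq U_+\oplus U_-$. Since $q$ is even, the cokernel in \eqref{orbits} has odd order, and so
\begin{equation}\label{split}
\Z^4/(I-q^kr)\Z^4\cong U_+/(q^k-1)U_+\ \oplus\ U_-/(q^k+1)U_-
\end{equation}
as $\Gamma_r$-modules. The group $\Gamma_r$ acts on $U_-$ by $\pm1$ and trivially modulo $3$, hence trivially.

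\begin{lemma}\label{strong}
There is an integer $q_r\geq1$ such that, for all $n\geq1$ coprime to $q_r$, the number of $\Gamma_r$-orbits on $U_+/nU_+$ is $n\sum_{d\mid n}2^{\omega(d)}/d$.
\end{lemma}
\begin{proof}
The form $Q$ has signature $(2,1)$ on $U_+$. The group $\Gamma_r$ embeds in $\SO(U_+)$, with trivial spinor norm. Its image has finite index, because every element of $\SO(U_+)$ congruent to $I$ modulo $6$ extends by the identity on $U_-$ to an isometry of $\Z^4$ congruent to $I$ modulo $3$.

Let $p$ be an odd prime not dividing the discriminant of $U_+$. Then $U_+\otimes\Z_p$ can be identified with $\mathfrak{sl}_2(\Z_p)$, with $Q$ a unit multiple of the determinant. The special orthogonal group becomes $\mathrm{PGL}_2(\Z_p)$, acting by conjugation. Its elements of trivial spinor norm are those coming from $\SL_2(\Z_p)$.

The spin group of an indefinite ternary form has strong approximation \cite[Theorem~7.12]{PR}. In particular, each of its arithmetic subgroups is dense in $\prod_p\SL_2(\Z_p)$, where the product is over all primes outside some finite set. So there is an even $q_r$ such that, for $n$ coprime to $q_r$, the groups $\Gamma_r$ and $\SL_2(\Z/n)$ have the same image acting on $U_+/nU_+\cong\mathfrak{sl}_2(\Z/n)$. The number of orbits is multiplicative in $n$, so let $n=p^e$.

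The elements of additive order $p^j$, for $1\leq j\leq e$, correspond to the matrices $A\in\mathfrak{sl}_2(\Z/p^j)$ that are nonzero modulo $p$. Such an $A$ has a cyclic vector. So its $\GL_2(\Z/p^j)$-class is determined by $\det A$, which can take all $p^j$ values. The centraliser of $A$ consists of the invertible matrices $aI+bA$, of determinant $a^2+b^2\det A$. If $\det A$ is a unit, these determinants are all the units, and the class is one $\SL_2$-orbit. Otherwise they are exactly the squares of units, and the class splits into two orbits. This gives $p^j+p^{j-1}$ orbits. Including the zero matrix, the total is
$$1+\sum_{j=1}^e(p^j+p^{j-1})=p^e\Bigl(1+\frac2p+\dots+\frac2{p^e}\Bigr),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Choose $q$ even and divisible by the $B$ numbers $q_r$. Then $q^k-1$ is coprime to every $q_r$. Formula \eqref{formula} follows from \eqref{orbits}, \eqref{split} and Lemma~\ref{strong}.

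For $e\geq1$, let $b_e$ be the sum of $2^{\omega(d)}/d$ over all $d$ modulo which $q$ has multiplicative order $e$. Taking $d=q^e-1$ shows that $b_e>0$. By \eqref{formula},
$$\frac{zN_f'(z)}{N_f(z)}=B\bigl(F(q^2z)-F(z)\bigr),\qquad\text{where}\quad F(x)=\sum_{e\text{ odd}}b_e\frac{x^e}{1-x^{2e}}.$$

We estimate the $b_e$ as in the classical proof of Romanoff's theorem. Let $y\geq3$ and $D=\prod_{e\leq y}(q^e-1)\leq q^{y^2}$. The standard bound $\prod_{p\mid D}(1-1/p)^{-1}=O(\log\log D)$ gives
$$\sum_{e\leq y}b_e\leq\sum_{d\mid D}\frac{2^{\omega(d)}}d\leq\prod_{p\mid D}\Bigl(1-\frac1p\Bigr)^{-2}=O\bigl((\log y)^2\bigr).$$
By partial summation, $\sum_eb_e/e$ converges. In particular, $F$ is holomorphic on the unit disc.

Let $\zeta$ be a root of unity of odd order $e_0$, and let $0<x<1$. Then
$$(1-x)\left|\frac{(x\zeta)^e}{1-(x\zeta)^{2e}}\right|\leq\frac{x^e}{1+x+\dots+x^{2e-1}}\leq\frac1e.$$
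By dominated convergence,
$$\lim_{x\to1^-}(1-x)F(x\zeta)=\sum_{e\text{ odd},\ e_0\mid e}\frac{b_e}{2e}>0.$$
So $N_f'/N_f$ is holomorphic for $|z|<q^{-2}$, and it is unbounded near each point of a dense subset of the circle $|z|=q^{-2}$. It cannot be continued meromorphically across any arc of this circle. Hence neither can $N_f(z)$.
\end{proof}

\section{What about aspherical homogeneous spaces?}

The universal cover of the manifold $M$ of Section~\ref{ten} is homotopy equivalent to $S^3$. So the assumption on the fundamental group cannot be dropped from Theorem~\ref{poly} either. The same section shows that the closed aspherical $7$-manifold $E$ has a self-map whose Nielsen zeta function has a natural boundary. As $E$ is locally homogeneous, the rationality theorem for infra-solvmanifolds does not extend to aspherical locally homogeneous manifolds, even if one asks only for algebraicity.

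Our results do not decide the case of spaces that are both aspherical and homogeneous but have non-solvable fundamental group. The unit tangent bundle of a closed hyperbolic surface is the simplest example.

\begin{question}
Let $f$ be a self-map of a compact aspherical homogeneous space of a connected Lie group. Is some power of $N_f(z)$ rational?
\end{question}

\end{document}
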